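\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\opn#1#2{\def#1{\operatorname{#2}}}
\opn\gp{gp} \opn\rank{rank} \opn\Spec{Spec} \opn\Tor{Tor}
\opn\Hom{Hom} \opn\fib{fib} \opn\THH{THH} \opn\TC{TC} \opn\inte{int}
\def\ZZ{{\mathbb Z}} \def\QQ{{\mathbb Q}} \def\RR{{\mathbb R}}
\def\TT{{\mathbb T}} \def\Sp{{\mathbb S}}
\def\F{{\mathcal F}} \def\W{{\mathcal W}} \def\C{{\mathcal C}}
\def\M{{\mathcal M}} \def\O{{\mathcal O}}
\def\tB{\widetilde B}
\def\bB{{\mathbf B}} \def\bK{{\mathbf K}} \def\bPhi{{\mathbf\Phi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Nilpotence for log regular schemes]{Nilpotence in the higher $K$-theory of log regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
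\maketitle

\section{Introduction}

\subsection{Statements}
Let $R$ be a regular ring and $M\subset\ZZ^r$ a monoid without non-trivial units. The group $K_i(R[M])$ can be larger than $K_i(R)$, as Srinivas observed \cite{Sr}. Gubeladze's nilpotence conjecture says that the dilations $\theta_c\colon m\mapsto cm$ destroy the excess: every element lands in $K_i(R)$ after sufficiently many dilations with $c\ge2$.

In \cite{Gu1} this was proved for simplicial cones and, over number fields, for iterated pyramids and bipyramids and the associated projective varieties. Characteristic $0$ was settled in \cite{Gu2,Gu3}. Corti\~nas, Haesemeyer, Walker and Weibel then proved the full conjecture, for all toric schemes over regular rings \cite{CHWW1,CHWW2,CHWW3}. In terms of the spectrum
$$
\F(X)=\fib\big(K(X)\to KH(X)\big),
$$
their theorem says that the colimit of $\F(X)$ along any sequence of dilations vanishes. It does not say how large a dilation is needed. For $\QQ\subset R$, a bound depending on $R$, $M$ and $i$ is conjectured in \cite[\S3]{Gu4}.

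Toric singularities also occur where there is no coefficient ring, no grading and no dilation. An example is $\ZZ_p[[x,z]]/(xz-p^n)$. Their natural setting is the class of log regular schemes of Kato \cite{Ka}. We prove nilpotence in this class by a single extraction of roots, and we find the exact order of the roots needed in dimension two.

For a point $x$ of a log scheme put $M_x=\M_x/\O_x^*$. Call a morphism $f\colon X'\to X$ of log schemes \emph{divisible by $c$} if $M_{f(x')}$ maps into $cM_{x'}$ for all $x'\in X'$. The basic example, for a ring $S$ with a chart $M\to S$, is given by
$$
S\longrightarrow S_c=S\otimes_{\ZZ[M]}\ZZ[\tfrac1cM].
$$

In \S\ref{SLOPE} we attach an integer $\gamma(M)$ to a positive toric monoid $M$ of rank $r$. It satisfies $\gamma(M)\le(r^2-1)D$ for $r\ge2$, where $D$ is the largest value of the sum of the primitive support forms of $M$ on its Hilbert basis. If $\ZZ[M]$ is Koszul and $r\ge 2$, then $\gamma(M)\le2r-2$. Our first main result is the following.

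\begin{theorem}\label{main}
Let $X$ be a log regular scheme and let $c\ge\gamma(M_x)$ for all $x\in X$. Then for every morphism $f\colon X'\to X$ divisible by $c$ the map $f^*\colon\F(X)\to\F(X')$ is null-homotopic.
\end{theorem}

The bound depends only on the finitely many monoids $M_x$. It involves neither the degree nor the characteristic, and $X'$ need not be log regular.

A positive toric monoid $M$ of rank two has a Hilbert basis $x_0,\dots,x_{e+1}$ with $x_{i-1}+x_{i+1}=b_ix_i$, where the $b_i\ge2$ are the terms of a Hirzebruch--Jung continued fraction \cite[\S1.6]{O}. Put $b(M)=\max b_i$, and put $b(M)=1$ for free monoids of any rank. The second main result gives the optimal bound.

\begin{theorem}\label{two}
\begin{itemize}
\item[(a)] Let $X$ be log regular and let every $M_x$ be free or of rank two, as is automatic if $\dim X\le2$. Then Theorem \ref{main} holds with $b(M_x)$ in place of $\gamma(M_x)$.
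\item[(b)] Let $S$ be a two-dimensional log regular local ring whose monoid $M$ at the closed point has rank two, and choose a chart $M\to S$. Assume the residue characteristic is $0$ or at least $b(M)$. Then $\F(S)\to\F(S_c)$ is null-homotopic if and only if $c\ge b(M)$.
\end{itemize}
\end{theorem}

For instance, roots of order $c\ge n$ kill $\F\big(\ZZ_p[[x,z]]/(xz-p^n)\big)$ for every $p$, and for $p\ge n$ no smaller order does.

Two things are left open. We do not determine the optimal bound in rank $\ge3$, although Remark \ref{ver} shows that $\gamma$ is within a factor $2$ of it for one monoid in each rank. We also do not treat log structures which exist only in the \'etale topology.

\subsection{Monoid rings and $NK$-groups}
Let $S$ be log regular with a chart $M$. Then so is $S[T]$, and $\F(S[T])=\F(S)\oplus NK(S)$. Hence, for $c$ as in the theorems, $NK_i(S)\to NK_i(S_c)$ is zero for all $i\in\ZZ$.

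A toric scheme over a regular ring is log regular, and $\theta_c$ is divisible by $c$. For $M$ positive we have $K(R[M])=K(R)\oplus\F(R[M])$. So Theorem \ref{main} contains the projective statement of \cite[Theorem 11.1]{Gu1}. By the reduction to normal monoids and local coefficients \cite[Lemma 4.2]{Gu1}, it also contains the whole nilpotence conjecture.

\subsection{Contents}
\S\ref{SLOPE} and \S\ref{DIV} are preparatory. In \S\ref{FORM} we express $\F(X)$ through a module $\Phi(M)$ over $\THH(\Sp[M])$. As $X$ has no grading, the null-homotopy must be linear over $\THH(\Sp[M])$ and compatible with the cyclotomic structure. We obtain it by comparing the dimensions of the cells of $\Phi(M)$ (\S\ref{CELL}) with the connectivity of its local cohomology (\S\ref{LOC}). This proves Theorem \ref{main}. A filtered version of the comparison gives Theorem \ref{two}(a) in \S\ref{TWO}. Lower bounds are proved in \S\ref{LOW}.

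\subsection{Preliminaries}
Rings and monoids are commutative. Schemes are noetherian of finite Krull dimension, apart from some auxiliary rings in Lemma \ref{lift}. Log structures are fine and saturated, in the Zariski topology.

A monoid is \emph{toric} if it consists of the lattice points of a rational polyhedral cone, and \emph{positive} if it has no non-trivial units. For a face $F\subset M$ put $M_F=M+\gp(F)$ and $M/F=M_F/\gp(F)$. The smallest face containing $w$ is $F_w$.

For a positively graded ring, $R\Gamma_+$ denotes local cohomology at the irrelevant ideal. Let $M$ be positive toric of rank $r$. Then $R\Gamma_+\ZZ[M]$ and $R\Gamma_+\ZZ[\inte M]$ are concentrated in cohomological degree $r$, where they are free with bases $-\inte M$ and $-M$. See \cite[\S6.3]{BH}; the statement over all fields implies it over $\ZZ$.

Let $I_x\subset\O_x$ be generated by the non-units of $\M_x$. Then $X$ is \emph{log regular} if, for all $x$, the ring $\O_x/I_x$ is regular of dimension $\dim\O_x-\rank M_x$. We use the following results of \cite[6.1, 7.1, 7.2, 8.2, \S10]{Ka}, in which $S$ is log regular with a toric chart $M$.
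\begin{itemize}
\item[(K1)] $S$ is Tor-independent over $\ZZ[M]$ of $\ZZ[M]/\ZZ[I]$ for every ideal $I\subset M$. Hence it is Tor-independent of $\ZZ[E]$ for every $M$-stable subset $E\subset\gp(M)$.
\item[(K2)] $S\otimes_{\ZZ[M]}\ZZ[Q]$ is log regular with chart $Q$ if $Q$ is a face of $M$, or if $Q$ is toric and $M\subset Q\subset\gp(M)$. Log regularity at a point passes to its generizations. A log regular scheme with all $M_x$ free is regular.
\item[(K3)] The points $x$ of a log regular scheme at which $I_x$ is maximal form a finite set $J$. The generizations in $J$ of any point $x$ correspond bijectively to the faces $F\subset M_x$, and their monoids are the $M_x/F$.
\end{itemize}

$K$-theory is non-connective and $\TC$ is the integral theory of \cite{NS}. Both $KH$ and $K^{\inf}=\fib(K\to\TC)$ are nil-invariant and satisfy cdh descent \cite[Appendix A]{LT}. We write $\Sp[Z]=\Sigma^\infty_+Z$. All $\Hom$'s are mapping spectra, and limits, colimits and tensor products of spectra are homotopical. A spectrum is $n$-connective if $\pi_i=0$ for $i<n$.

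\subsection{Sources}
The use of the cyclotomic trace for this problem, the space $\tB$ of \S\ref{DIV}, and its descent property (after Danilov) come from \cite{CHWW2}. Base change over a cyclic bar construction is familiar from Rognes' logarithmic $\THH$ \cite{Ro}. Slopes are a variant of Backelin's rate \cite{Ba}. Playing a contracting homomorphism against the degrees of a resolution is an idea found in \cite{AIM}. The complex in Step 3 of \S\ref{TWO} is a twisted form of the one computed in \cite{He}.

\section{Slopes}\label{SLOPE}

Let $A$ be a finitely generated ring, free over $\ZZ$ and graded by non-negative real numbers, with $A_0=\ZZ$. Call $\rho>0$ a \emph{slope} for $A$ if $\Tor^A_d(\ZZ,\ZZ)$ vanishes in degrees $>\rho d$ for every $d$. This can be checked after base change to fields. If $A$ is Koszul over every field, then $1$ is a slope.

A \emph{degree} on a positive toric monoid $M$ is an additive function $\deg\colon M\to\RR$ with $\deg m\ge1$ for $m\ne0$.

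\begin{definition}
If $M$ is free, put $\gamma(M)=1$. Otherwise $r=\rank M\ge2$, and $\gamma(M)$ is the least integer which is $\ge(2r-2)\rho$ for some degree on $M$ and some slope $\rho$ for $\ZZ[M]$.
\end{definition}

The next lemma gives the bound $(r^2-1)D$ stated in the introduction.

\begin{lemma}
If $M$ has rank $r\ge1$ and is generated in degrees $\le D$, then $\rho=(r+1)D/2$ is a slope.
\end{lemma}

\begin{proof}
Let $k$ be a field, $A=k[M]$, and $P\to A$ the polynomial ring on the generators. Applying $R\Gamma_+$ does not change the Koszul complex of the generators. So $\Tor_i^P(A,k)$ is the $(i+r)$th Koszul homology of $H^r_+(A)$. For $i\ge1$ it therefore lies in degrees $<(i+r)D\le(i+1)\rho$.

By the graded form of Serre's inequality \cite[3.3.2]{Av}, $\Tor^A(k,k)$ is bounded above by the tensor product of two algebras. The first is the exterior algebra on the generators, placed in homological degree $1$. The second is the tensor algebra on the $\Tor^P_i(A,k)$, $i\ge1$, placed in homological degree $i+1$. Both satisfy the required bound.
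\end{proof}

Suppose $A$ has a compatible second grading by an abelian group $L$. Let $C(A)$ be the Hochschild complex of $A$ with coefficients in the bimodule $A\otimes\ZZ[L]$, on which an element $a$ of $L$-degree $l$ acts from one side by $a\otimes1$ and from the other by $a\otimes l$. The factor $\ZZ[L]$ is given degree $0$. Then $C(A)$ is a complex of graded $A$-modules. By flatness of localization, $C(A)[a^{-1}]\simeq C(A[a^{-1}])$ for homogeneous $a$.

\begin{lemma}\label{est}
Let $\rho$ be a slope for $A$. Assume $R\Gamma_+A=H[-r]$, where $H$ is free over $\ZZ$ and lies in degrees $\le\alpha$. Then $H_i(R\Gamma_+C(A))$ vanishes in degrees $>\rho(i+r)+\alpha$.
\end{lemma}

\begin{proof}
The group in question is $HH_{i+r}(A;E)$ with $E=H\otimes\ZZ[L]$. The sub-bimodules $E_{\ge j}$ exhaust $E$ as $j\to-\infty$. Their successive quotients $E_j$, $j\le\alpha$, are trivial bimodules, so $HH_d(A;E_j)=\Tor^A_d(\ZZ,\ZZ)\otimes E_j$.
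\end{proof}

\section{Divisors on the circle}\label{DIV}

Let $\TT$ be the circle group and $\W$ the monoid of coverings $z\mapsto\lambda z^k$ with $\lambda\in\TT$, $k\ge1$. A \emph{$\W$-space} or \emph{$\W$-spectrum} is an object with a right $\W$-action, that is, an object with Frobenius lifts in the sense of \cite[\S2]{Mc}. A $\W$-spectrum $V$ becomes cyclotomic through the maps $V\to V^{hC_p}\to V^{tC_p}$. This functor is symmetric monoidal and preserves colimits.

For any monoid $N$ let $B(N)$ be the realization of its cyclic bar construction. Its points are the divisors $\sum n_t[z_t]$ on $\TT$ with coefficients in $N$. It is a commutative topological monoid on which $\W$ acts by pull-back. We have $\Sp[B(N)]=\THH(\Sp[N])$ as commutative algebras in cyclotomic spectra \cite[Lemma IV.3.1]{NS}. The divisors of \emph{weight} $\sum n_t=w$ form a component $B(N)_w$, and a $k$-fold covering multiplies weights by $k$. Put
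$$
\tB(N)=\coprod_{w\in N}B(N[-w])_w,\qquad
\Phi(N)=\fib\big(\Sp[B(N)]\to\Sp[\tB(N)]\big),
$$
where $N[-w]$ is obtained by inverting $w$. Then $\tB(N)$ is again a commutative monoid in $\W$-spaces, and $\Phi(N)$ is an $\Sp[B(N)]$-module.

For a lattice $L$, the map $\sum n_t[z_t]\mapsto\sum n_t\otimes z_t$ is a homotopy equivalence $B(L)_w\to L\otimes\TT$, and the $\W$-action descends to these tori. The circle acts on the torus of weight $w$ by translation through the cocharacter $-w$. The covering $z\mapsto z^k$ maps it homeomorphically onto the torus of weight $kw$. For toric $M$ we have $\tB(M)_w=B(\gp F_w)_w$. Hence $\tB(M)$ is equivalent to the $\W$-space
$$
T(M)=\coprod_{w\in M}\gp(F_w)\otimes\TT .
$$

Let $N^+$ be $N$ with an absorbing element $\infty$ adjoined, and let $\epsilon$ be the corresponding idempotent of $\Sp[N^+]$.

\begin{lemma}\label{basic}
Let $U$ be an abelian group.
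\begin{itemize}
\item[(a)] $\Phi(N\times U)=\Phi(N)\otimes\Sp[B(U)]$, and $\Phi(\ZZ_+^a\times U)=0$.
\item[(b)] Inverting $1-\epsilon$ in $\Sp[B(N^+)]$ and $\Sp[\tB(N^+)]$ gives $\Sp[B(N)]$ and $\Sp[\tB(N)]$. Moreover, $\Phi(N)\simeq\Phi(N^+)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both $B$ and $\tB$ preserve products, and they agree on groups. For $n\ge1$ the symmetric power $B(\ZZ_+)_n$ of $\TT$ maps to $B(\ZZ)_n$ by a homotopy equivalence.

(b) We have $\Sp[N^+]=\Sp[N]\times\Sp$, so $\Sp[B(N^+)]=\Sp[B(N)]\times\Sp$. Also $\tB(N^+)$ is $\tB(N)$ with an absorbing point added. The map between the two products is the identity on the factor $\Sp$.
\end{proof}

\section{A formula for $\F$}\label{FORM}

For a ring $S$ and a homomorphism from a finitely generated monoid $N$ to $(S,\cdot)$, put
\begin{equation}\label{G}
G(S,N)=\TC\big(\THH(S)\otimes_{\Sp[B(N)]}\Phi(N)\big).
\end{equation}
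It maps naturally to $\TC(S)$. For arbitrary $N$ define $G(S,N)$ as the filtered colimit over the finitely generated monoids mapping to $N$.

By Lemma \ref{basic}, $G(S,M)\simeq G(S,M\times U)$ for $M$ finitely generated and $U$ any abelian group, and (\ref{G}) remains valid for $N=M\times U$. Likewise $G(S,M)\simeq G(S,M^+)$ when $\infty\mapsto0$.

\begin{lemma}\label{lift}
The map $G(S,N)\to\TC(S)$ lifts to a map $G(S,N)\to\F(S)$, naturally in the pair $(S,N)$.
\end{lemma}

\begin{proof}
It is enough to treat $N=(S,\cdot)$. We claim that the presheaf $\mathcal G\colon X\mapsto G(\O(X),\O(X))$ has zero cdh sheafification. Granting this, $\Hom(\mathcal G,KH)=\Hom(\mathcal G,K^{\inf})=0$. So $\Hom(\mathcal G,\F)\to\Hom(\mathcal G,\TC)$ is an equivalence, as required.

The cdh topos of a scheme in our class is hypercomplete \cite[2.4.16]{EHIK}, and henselian valuation rings give a conservative family of points \cite[2.3, 2.6]{GK}. An element of a stalk of $\pi_i\mathcal G$ at such a ring $O$ comes from some $G(S,N)$, with $S\to O$ and $N$ finitely generated.

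Finitely many non-negative elements of a totally ordered abelian group lie in a submonoid generated by linearly independent non-negative elements \cite{El}. Apply this to the values of the generators of $N$ with non-zero image. It follows that $N\to O$ factors through a submonoid $N'=(\ZZ_+^a\times U)^+$ of $O$, with $U\subset O^*$ finitely generated. The ring $S'=S\otimes_{\ZZ[N]}\ZZ[N']$ is of finite type over $S$ and maps to $O$. By Lemma \ref{basic}, $G(S',N')=0$. So the element vanishes in the stalk.
\end{proof}

\begin{theorem}\label{formula}
If $S$ is log regular with a toric chart $M$, then $G(S,M)\to\F(S)$ is an equivalence.
\end{theorem}

\begin{proof}
Let $E(S,N)$ be the cofiber of $G(S,N)\to\F(S)$, and let $\widetilde K(S,N)$ be the cofiber of $G(S,N)\to K(S)$. There are natural fiber sequences
\begin{equation}\label{seq}
E\to\widetilde K\to KH,\qquad
K^{\inf}\to\widetilde K\to\TC\big(\THH(S)\otimes_{\Sp[B(N)]}\Sp[\tB(N)]\big).
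\end{equation}
We prove $E(S,M)=0$ by induction on the rank of $L=\gp(M)$.

{\it Step 1.} Let $\Sigma$ be a subdivision of the dual cone $\sigma$ of $M$. For cones $\tau\subset\kappa$ of $\Sigma$ put $Q=L\cap\kappa^\vee\cap\tau^\perp$. Map $M$ to $Q^+$ by sending the elements outside $\tau^\perp$ to $\infty$, and put $S_Q=S\otimes_{\ZZ[M]}\ZZ[Q^+]/(\infty)$. By (K1) and (K2) this tensor product is also the derived one, and $S_Q$ is log regular with chart $Q$. If $\tau\not\subset\kappa$, take the zero ring and the one-element monoid instead.

For a functor $H$ of pairs put $H(\Sigma,\tau)=\lim_{\kappa\in\Sigma}H(S_Q,Q^+)$. For $H=K^{\inf}$ or $KH$, this is the value of $H$ on the pull-back to $S$ of the orbit closure defined by $\tau$.

Let $\Sigma'$ be the star subdivision of $\Sigma$ at a lattice point $v$ in the relative interior of a cone $\tau\ne0$, and let $\tau'=\RR_+v$. We claim that the square
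\begin{equation}\label{sq}
\begin{matrix}
H(\Sigma,0)&\longrightarrow&H(\Sigma,\tau)\\
\downarrow&&\downarrow\\
H(\Sigma',0)&\longrightarrow&H(\Sigma',\tau')
\end{matrix}
\end{equation}
is cartesian for $H=E$. It is cartesian for $K^{\inf}$ and $KH$, since up to nilpotents it comes from an abstract blow-up.

Since $\THH$ preserves relative tensor products, Lemma \ref{basic}(b) identifies the last term of (\ref{seq}), evaluated at $(\Sigma,\tau)$, with
$$
\TC\big(\THH(S)\otimes_{\Sp[B(M)]}\Omega(\Sigma,\tau)\big),\qquad
\Omega(\Sigma,\tau)=\lim_\kappa\Sp[\tB(Q^+)][(1-\epsilon)^{-1}].
$$
So it suffices to prove that (\ref{sq}) is cartesian for $\Omega$. This can be checked on underlying spectra, one weight $w\in L$ at a time.

{\it Step 2.} The term of $\Omega(\Sigma,\tau)_w$ indexed by $\kappa$ is $\Sp[B(L\cap\mu^\perp)_w]$ if $w\in\kappa^\vee$ and the face $\mu=\kappa\cap w^\perp$ contains $\tau$. Otherwise it is zero. Filter by $\dim\mu$. The fiber of the top row of (\ref{sq}) then acquires a finite filtration whose quotients are sums, over the cones $\mu\not\supset\tau$ with $\mu\subset w^\perp$, of the spectra
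$$
\Sp[B(L\cap\mu^\perp)_w]\otimes\lim_{\kappa\supset\mu}\chi(\kappa).
$$
Here $\chi(\kappa)=\Sp$ if $w>0$ on $\kappa\setminus\mu$, and $\chi(\kappa)=0$ otherwise.

Let $Z$ be the set of non-zero points $x$ with $w(x)\le0$ in the support of the star of $\mu$, taken modulo $\RR\mu$. It meets the image $\bar\kappa$ of each cone in a convex or empty set, so $\chi(\kappa)=\fib(\Sp\to\Sp^{Z\cap\bar\kappa})$. Therefore $\lim\chi=\fib(\Sp\to\Sp^Z)$, which depends only on the support of the star.

The cones of $\Sigma'$ not containing $\tau'$ are exactly the cones of $\Sigma$ not containing $\tau$. Their stars in the two fans have the same support. So the map between the horizontal fibers of (\ref{sq}) respects the filtrations and is an equivalence on the quotients. This proves the claim.

{\it Step 3.} For $\tau\ne0$ the monoids $Q$ have smaller rank, so $E(\Sigma,\tau)=0$ by induction. By (\ref{sq}), $E(\Sigma,0)$ is invariant under star subdivisions. A sequence of these leads from $\sigma$ to a regular fan. For a regular fan all $\Phi(Q)$ vanish and all $S_Q$ are regular, so $E(\Sigma,0)=0$. Hence $E(S,M)=E(\sigma,0)=0$.
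\end{proof}

\section{Cells}\label{CELL}

Let $N$ be cancellative and $L=\gp(N)$. The addition of $B(L)$ defines a convolution product on $\W$-spaces over $B(L)$, and on the stabilization of this $\infty$-category. Let $\C(N)$ be the $\infty$-category of $\Sp[B(N)]$-modules in the stabilization. The maps $B(N)\to\tB(N)\to B(L)$ make $\Phi(N)$ an object of $\C(N)$.

An object $V\in\C(N)$ has a fiber $V_z$ at each point $z\in B(L)$. For $z\in B(L)_w$ we call it the \emph{fiber in weight $w$}. It is the spectrum of maps to $V$ from the free module on the free $\W$-space generated by $z$. The $d$-fold suspension of this free module is a \emph{cell} of dimension $d$ and weight $w$.

A homomorphism $u\colon N\to N'$ gives a base change functor $u_!$ with a right adjoint $u^*$, where $(u^*V)_z=V_{u(z)}$. It also gives a natural map $\Phi(N)\to u^*\Phi(N')$. Forgetting the map to $B(L)$ turns objects of $\C(N)$ into cyclotomic $\THH(\Sp[N])$-modules, compatibly with base change.

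\begin{lemma}\label{units}
Let $N\cong M\times U$ with $M$ positive toric and $U$ a group. Base change along $N\to N/U$ is an equivalence $\C(N)\simeq\C(M)$ taking $\Phi(N)$ to $\Phi(M)$.
\end{lemma}

\begin{proof}
It suffices to prove the same for a section $M\to N$. Since $B(U)$ is a group, $Z\mapsto Z\times B(U)$ is an equivalence from $\W$-spaces over $B(\gp M)$ to $B(U)$-modules over $B(\gp M)\times B(U)$. Its inverse takes the fiber over the zero of $B(U)$. Now stabilize, pass to modules over $B(M)$, and use Lemma \ref{basic}(a).
\end{proof}

\begin{proposition}\label{cells}
Let $M$ be positive toric of rank $r\ge2$, with a degree. Let $V\in\C(M)$. Assume that for each $w\in M\setminus\{0\}$ the fiber of $V$ in weight $w$ has $\pi_i=0$ for $i\le2\deg w+r-4$. Then $\Hom(\Phi(M),V)$ is $1$-connective.
\end{proposition}

\begin{proof}
Products of $1$-connective spectra are $1$-connective, and so are limits of towers with $1$-connective layers. So it suffices to build $\Phi(M)$ by successive extensions from cells of weights $w\in M\setminus\{0\}$ and dimensions $\le2\deg w+r-4$.

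Let $B'$ and $T'$ be the parts of $B(M)$ and $T(M)$ of non-zero weight. Then $\Phi(M)=\fib(\Sp[B']\to\Sp[T'])$. The skeleta of the bar resolution of $\Phi(M)$ have as quotients the free modules on $\Sigma^n\Sp[B']^{\otimes n}\otimes\Phi(M)$, $n\ge0$. Each of these is an extension of the free modules on
$$
\Sigma^n\Sp[(B')^{n+1}]\quad\text{and}\quad\Sigma^{n-1}\Sp[(B')^n\times T'].
$$

Let $Z$ be one of these two product spaces. Its part $Z_w$ of total weight $w$ is a finite $\TT$-CW complex with finite stabilizers. For realizations of cyclic sets this is \cite{FG}. For the second product, note that each torus in $T'$ is the product of some $\TT/C_k$ and a torus with trivial action, and use edgewise subdivision.

The covering $z\mapsto z^k$ maps $Z$ homeomorphically onto $Z^{C_k}$. Hence every point of $Z$ is the pull-back, along a unique such covering, of a unique point with trivial stabilizer. It follows that $Z$ is obtained by attaching one copy of $D^d\times\W$ for each free $\TT$-cell $D^d\times\TT$ of $Z$, in the order of increasing degree and then dimension. In weight $w$ we have $d\le\dim Z_w-1$.

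A divisor of weight $m$ has at most $\deg m$ points, so $\dim B(M)_m\le\deg m$. For both products $Z_w$ is empty unless $n\le\deg w-1$. For the first product the cells therefore have dimension at most
$$
n+\deg w-1\le2\deg w-2 .
$$
For the second, $\dim Z_w\le(\deg w-1)+r$, and the cells have dimension at most
$$
(n-1)+(\deg w+r-2)\le2\deg w+r-4 .\qedhere
$$
\end{proof}

\section{Localizations}\label{LOC}

For a positive toric monoid $M$ define an object of $\C(M)$ by
$$
\Gamma\Phi(M)=\fib\Big(\Phi(M)\to\lim_{F\ne0}\Phi(M_F)\Big),
$$
the limit being taken over the non-zero faces.

\begin{proposition}\label{conn}
Let $M$ have rank $r$, and let $\rho$ be a slope for a degree on $M$. If $w\in M\setminus\{0\}$, the fiber of $\Gamma\Phi(M)$ in weight $w$ has $\pi_i=0$ for $i\le\deg(w)/\rho-r$.
\end{proposition}

\begin{proof}
The fibers are bounded below, so we may work with integral homology. Put $A=\ZZ[M]$ and $L=\gp(M)$. The homotopy fiber of $B(M)_w\to B(L)_w$ is the pull-back of the universal cover of $B(L)_w$. Its simplicial chain complex is the weight $w$ part of $C(A)$. The homotopy fiber of $\tB(M)_w\to B(L)_w$ is the set $L/\gp F_w$. So the homology of the fibers of $\Phi(M)$ is computed by $\fib(C(A)\to D)$, where
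$$
D=\bigoplus_{w\in M}\ZZ[L/\gp F_w]
$$
and monomials act on $D$ by the projections.

The corresponding complex for $M_F$ is the localization of this one at $F$. The open sets $\Spec\ZZ[M_F]$, $F\ne0$, cover the complement of the origin and are closed under intersection. Thus $\Gamma\Phi(M)$ is computed by $R\Gamma_+\fib(C(A)\to D)$.

The module $D$ has a finite filtration with quotients $\ZZ[\inte F]\otimes\ZZ[L/\gp F]$. So $R\Gamma_+D$ vanishes in positive degrees. For $R\Gamma_+C(A)$ apply Lemma \ref{est} with $\alpha=-1$.
\end{proof}

Let $X$ be log regular. Regard the set $J$ of (K3) as a category, with an arrow $x\to y$ when $y$ is a generization of $x$. Let $\C(J)$ be the $\infty$-category of coherent families of objects $V_x\in\C(M_x)$ and maps $V_x\to u^*V_y$, where $u\colon M_x\to M_y$ is the quotient map. The $\Phi(M_x)$ form an object $\Phi$ of $\C(J)$. Since $\theta_c$ is natural, there is a canonical map $\Phi\to\theta_c^*\Phi$.

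\begin{proposition}\label{glue}
If $\Phi\to\theta_c^*\Phi$ is null in $\C(J)$, then $f^*\colon\F(X)\to\F(X')$ is null for every $f\colon X'\to X$ divisible by $c$.
\end{proposition}

\begin{proof}
Call an affine neighborhood $U$ of a point $x$ \emph{small} if $M_U=\M(U)/\O(U)^*$ maps isomorphically to $M_x$ and a splitting $M_U\to\M(U)$ is a chart. For $U\subset X$ require also that $U\cap J$ consist of generizations of $x$. Every point has arbitrarily small neighborhoods of this kind. If $U\subset X$ is small, then $U\cap J$ has a most special point $x_U$, and $M_U=M_{x_U}$. Shrinking $U$ replaces $x_U$ by a generization.

Let $I$ be the poset of pairs $(U,U')$ of small open sets of $X$ and $X'$ such that $f(U')\subset U$ and $M_U$ maps into $cM_{U'}$. For each $x'\in X'$ the pairs with $x'\in U'$ form a non-empty cofiltered poset. The spectrum $\F$ is a Zariski sheaf and the Zariski topos of $X'$ is hypercomplete, so $\F(X')=\lim_I\F(U')$. Hence it is enough to show that the map of $I$-diagrams $\F(U)\to\F(U')$ is null.

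Write $u\colon\M(U)\to\M(U')$ for the map induced by $f$. By Lemma \ref{units}, the map $\Phi(\M(U))\to u^*\Phi(\M(U'))$ is identified, naturally on $I$, with the corresponding map for $M_U\to M_{U'}$. As $M_{U'}$ is torsion free, this homomorphism factors uniquely, and hence naturally, through $\theta_c\colon M_U\to M_U$. So the null-homotopy in $\C(J)$, pulled back along $(U,U')\mapsto x_U$, gives a null-homotopy of the map of $I$-diagrams $u_!\Phi(\M(U))\to\Phi(\M(U'))$.

By (\ref{G}), the map of $I$-diagrams
$$
G(\O(U),\M(U))\to G(\O(U'),\M(U'))
$$
is therefore null. By Theorem \ref{formula} its source is $\F(U)$. By Lemma \ref{lift} the map $\F(U)\to\F(U')$ factors through it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Build $J$ by adding one point $x$ at a time, each after all its generizations. At each step the restriction map on $\Hom(\Phi,V)$ has fiber
$$
\Hom_{\C(M_x)}\Big(\Phi(M_x),\ \fib\big(V_x\to\lim_{x\to y,\ y\ne x}u^*V_y\big)\Big).
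$$
Take $V=\theta_c^*\Phi$. By (K3) and Lemma \ref{units} this fiber is
\begin{equation}\label{layer}
\Hom_{\C(M_x)}\big(\Phi(M_x),\theta_c^*\Gamma\Phi(M_x)\big).
\end{equation}
It vanishes if $M_x$ is free. Otherwise $r=\rank M_x\ge2$, and we choose a degree and a slope with $c\ge(2r-2)\rho$. By Proposition \ref{conn}, the fiber of $\theta_c^*\Gamma\Phi(M_x)$ in a non-zero weight $w\in M_x$ has $\pi_i=0$ for $i\le c\deg(w)/\rho-r$. Since $\deg w\ge1$,
$$
c\deg(w)/\rho-r\ \ge\ (2r-2)\deg w-r\ \ge\ 2\deg w+r-4 .
$$
By Proposition \ref{cells} the spectra (\ref{layer}) are $1$-connective. So every map $\Phi\to\theta_c^*\Phi$ is null, and Proposition \ref{glue} applies.
\end{proof}

\section{Monoids of rank two}\label{TWO}

In this section $M$ is a non-free positive toric monoid of rank two, $L=\gp(M)$, and $x_i$, $b_i$ are as in the introduction. Each pair $x_i,x_{i+1}$ is a basis of $L$. Let $\lambda_i$ be the linear form with $\lambda_i(x_i)=\lambda_i(x_{i+1})=1$, and put $\nu=\min_{0\le i\le e}\lambda_i$. By convexity, $\nu=\lambda_i$ on the cone spanned by $x_i$ and $x_{i+1}$. The function $\nu$ is superadditive and homogeneous, and $\nu\ge1$ on $M\setminus\{0\}$.

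The number $\gamma(M)$ can be much larger than $b(M)$, because relations between distant generators have large degree. Filtering by $\nu$ removes their influence.

\begin{theorem}\label{ranktwo}
If $c\ge b(M)$, then $\Phi(M)\to\theta_c^*\Phi(M)$ is null in $\C(M)$.
\end{theorem}

\begin{proof}
{\it Step 1.} For a divisor $\delta=\sum n_t[z_t]\in B(M)$ with distinct points $z_t$, put $\nu(\delta)=\sum\nu(n_t)$. On $\tB(M)_w$ let $\nu$ be the constant $\nu(w)$. Put
$$
\bB=\{(\delta,j)\in B(M)\times\ZZ\ |\ j\le\nu(\delta)\},
$$
and define $\widetilde\bB$ in the same way. These are commutative monoids in $\W$-spaces over $B(L)\times\ZZ$, where a $k$-fold covering multiplies $j$ by $k$. Let $\bPhi$ be the $\Sp[\bB]$-module $\fib(\Sp[\bB]\to\Sp[\widetilde\bB])$.

The part of $\bB$ over $0\in M$ is $\ZZ_-=\{(0,j)\ |\ j\le0\}$, which acts by the inclusions of the filtration. Base change along $\bB\to B(M)$ takes the colimit as $j\to-\infty$, so it takes $\bPhi$ to $\Phi(M)$. Since $c\ge2$, the formula $\eta(\delta,j)=(c\delta,2j)$ defines endomorphisms of $\bB$ and $\widetilde\bB$ covering $\theta_c$. By adjunction it suffices to show that $\bPhi\to\eta^*\bPhi$ is null.

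Repeat the proof of Proposition \ref{cells}, with the bar resolution formed over $\Sp[\ZZ_-]$. Each product $Z$ is replaced by $\{(z,j)\ |\ j\le\nu(z)\}$, where $\nu$ is summed over the factors. The loci $\nu\ge j$ are subcomplexes of $Z$, and a $k$-fold covering multiplies $\nu$ by $k$. So this space is assembled from copies of $\ZZ_-\times D^d\times\W$, one for each free $\TT$-cell. The generator is placed at the value $j$ of $\nu$ on the open cell.

Every non-zero coefficient of a divisor, and the torus factor, contribute at least $1$ to $j$. Hence the dimension count holds with $j$ in place of $\deg w$. Thus $\bPhi$ is built from cells of weights $(w,j)$ with $1\le j\le\nu(w)$ and dimensions $\le2j-2$. It remains to prove the following.

\medskip
{\bf Claim.} For $1\le j\le\nu(w)$, the fiber of $\bPhi$ in weight $(v,k)=(cw,2j)$ is $(2j-1)$-connective.
\medskip

{\it Step 2.} Let $P$ be the ring of the toric monoid $\{(m,j)\in M\times\ZZ\ |\ j\le\nu(m)\}$. It is generated by the monomials $X_i=(x_i,1)$ and $s=(0,-1)$, and it is free over $\ZZ[s]$. As in Proposition \ref{conn}, the homology of the fibers of $\bPhi$ is computed by the complex of $P$-modules
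$$
\bK=\fib\big(C(P/\ZZ[s])\to\mathbf D\big),\qquad
\mathbf D=\bigoplus_{j\le\nu(m)}\ZZ[L/\gp F_m].
$$
Here $C(P/\ZZ[s])$ is the complex of \S\ref{SLOPE}, formed with tensor products over $\ZZ[s]$.

Invert the $X_i$ with $i$ in a non-empty set $I$. The result is the analogous complex for the monoid $M_I$, obtained by inverting these $x_i$, and for the function
$$
\nu_I=\min\{\lambda_a\ |\ \lambda_a(x_i)=1\text{ for all }i\in I\},
$$
with $\min\emptyset=+\infty$. We have $\Phi(M_I)=0$ by Lemma \ref{basic}(a). So the localized complex is acyclic whenever $\nu_I$ is linear or infinite. This leaves only $I=\{i\}$ with $1\le i\le e$ and $b_i>2$. The \v Cech complex of the $X_i$ therefore gives a fiber sequence
\begin{equation}\label{cech}
R\Gamma_+\bK\to\bK\to\bigoplus_{b_i>2}\bK[X_i^{-1}],
\end{equation}
where $R\Gamma_+$ is local cohomology at $(X_0,\dots,X_{e+1})$.

{\it Step 3.} Fix $i$ with $b_i>2$ and let $I=\{i\}$. Then $M_I=L=\ZZ x_i\oplus\ZZ x_{i+1}$. Writing $\bar m$ for the second coordinate of $m$, we have
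$$
\nu_I(m)=\lambda_i(m)-(b_i-2)\max(0,-\bar m).
$$
Put $n=\bar v$. By symmetry we may assume $n\ge0$. A divisor of weight $v$ has $\nu_I\ge k$ exactly when the negative part of its second coordinate has total mass at most
$$
a=\Big\lfloor\frac{\nu_I(v)-k}{b_i-2}\Big\rfloor\ \ge\ \Big\lfloor\frac{cj-2j}{b_i-2}\Big\rfloor\ \ge\ j .
$$
The first coordinate is unrestricted and contributes a contractible factor to the fiber.

Let $Y_h$ be the preimage, in the universal cover $Y$ of $B(\ZZ)_n$, of the divisors of negative mass $\le h$. The homology of $\bK[X_i^{-1}]$ in weight $(v,k)$ is $H_{*+1}(Y,Y_a)$. The chain complex of $(Y_h,Y_{h-1})$ is the part of weight $p^{n+h}q^h$ of $C(\ZZ[p,q]/(pq))$, where $p$ and $q$ have $\ZZ$-degrees $1$ and $-1$ in the twisting.

For $h\ge1$ this weight does not occur after inverting $p$ or $q$, so applying $R\Gamma_+$ does not change that part. Lemma \ref{est} applies with $\rho=1$, $r=1$, $\alpha=0$. It shows that $(Y_h,Y_{h-1})$ has no homology below degree $n+2h-1$. Taking all $h>a$, we find that $\bK[X_i^{-1}]$ is $2a$-connective in weight $(v,k)$, hence $2j$-connective.

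{\it Step 4.} The ring $A=P/sP$ is generated by the $X_i$ in degree $1$, and the monomials $X_i^gX_{i+1}^h$ form a basis. For $i'\ge i+2$ the product $X_iX_{i'}$ equals $X_{i+1}X_{i'-1}$ if $x_i,\dots,x_{i'}$ are collinear, and $0$ otherwise. These relations are a quadratic Gr\"obner basis, so $1$ is a slope for $A$.

Moreover, $A=\bigoplus_{h\ge0}H^0(\O(h))$ on a chain of projective lines, one for each compact edge of the convex hull of $M\setminus\{0\}$. On this chain $H^1(\O(h))=0$ for $h\ge0$ and $H^0(\O(h))=0$ for $h<0$. So $R\Gamma_+A=H[-2]$, with $H$ free and in degrees $\le-1$. By Lemma \ref{est}, $R\Gamma_+C(A)$ is $(k'-1)$-connective in degree $k'$.

The module $\mathbf D/s\mathbf D$ is an extension of sums of copies of four modules: $\ZZ$, $X_0\ZZ[X_0]$, $X_{e+1}\ZZ[X_{e+1}]$, and the ideal of $A$ spanned by the interior monomials. The first three have local cohomology in degrees $\le0$. So does the fourth, since the quotient of $A$ by it is an extension of the first three. Hence $R\Gamma_+(\bK/s)$ is $(k'-1)$-connective in weight $(v,k')$ for all $k'\ge1$.

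For fixed $v$, the last two terms of (\ref{cech}) vanish in weight $(v,k')$ for $k'\gg0$, and so the first does too. By descending induction on $k'$, the complex $R\Gamma_+\bK$ is $(k-1)$-connective in weight $(v,k)$. Together with Step 3 and (\ref{cech}), this proves the Claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(a)]
If $M_x$ is not free, then $x\in J$ has no proper specialization in $J$, for the monoid there would be non-free of rank $\ge3$. At all other points of $J$ the object $\Phi$ vanishes. So $\Hom_{\C(J)}(\Phi,\theta_c^*\Phi)$ is the product of the $\Hom_{\C(M_x)}(\Phi(M_x),\theta_c^*\Phi(M_x))$ over these points $x$. Apply Theorem \ref{ranktwo} and Proposition \ref{glue}.
\end{proof}

\section{Lower bounds}\label{LOW}

\begin{proof}[Proof of Theorem \ref{two}(b)]
By part (a), we only have to show that the map is non-zero when $c<b_i$ for some $i$. We show that it is non-zero on $\pi_1$. Put $y=x_i$ and let $k$ be the residue field of $S$. The integers $1,\dots,c$ are invertible in $k$.

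{\it Step 1.} The non-zero elements of $M$ generate the maximal ideal of $S$. The ring $S_c$ is local and finite over its subring $S$, and its quotient by the non-zero elements of $\frac1cM$ is $k$. So $S_c$ is log regular by (K2). Identify $\frac1cM$ with $M$. By Theorem \ref{formula} our map is $\TC(V)\to\TC(V')$, where
$$
V=\THH(S)\otimes_{\Sp[B(M)]}\Phi(M),\qquad V'=\THH(S_c)\otimes_{\Sp[B(M)]}\Phi(M),
$$
and the map on $\Phi(M)$ is induced by $\theta_c$.

The weights lying in an ideal of $M$ define a submodule of $\Phi(M)$. So $V$ and $V'$ are filtered by weights. By (K1), the layer of weight $w\ne0$ is in both cases
$$
V_w=\THH(k)\otimes\Phi(M)_w,
$$
where $\Phi(M)_w=\fib(\Sp[B(M)_w]\to\Sp[T(M)_w])$. This layer is connective, and its Frobenius maps are null because they raise the weight.

The $\TT$-spectrum $\Phi(M)_w$ is a finite extension of shifts of the $\Sp[\TT/C_n]$. Hence $V_w^{t\TT}$ is profinitely complete, and $\TC(V_w)=\Sigma(V_w)_{h\TT}$ by \cite[Corollary 1.5]{NS}. In particular $\TC(V_w)$ is $1$-connective.

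In rank two $\Gamma\Phi(M)=\Phi(M)$. So by Proposition \ref{conn} the connectivity of $V_w$ tends to infinity with $\deg w$. Thus $\TC(V)$ is the limit of a tower with layers $\TC(V_w)$. As $y$ is irreducible, we may start the tower with $w=y$. It follows that $\pi_1\TC(V)\to\pi_1\TC(V_y)$ is surjective.

{\it Step 2.} For $n<b_i$, the only way to write $ny$ as a sum of generators is $y+\dots+y$. Indeed, any other sum involves some $x_a$ with $a<i$ and some $x_{a'}$ with $a'>i$. By convexity $\lambda_i(x_a)\ge\lambda_i(x_{i-1})=b_i-1$ and $\lambda_i(x_{a'})\ge1$, whence $n\ge b_i$.

So for $1\le n\le c$ we have $B(M)_{ny}\simeq\TT/C_n$, while $T(M)_{ny}$ is its product with a circle. Hence $\Phi(M)_{ny}\simeq\Sp[\TT/C_n]$, with $\pi_0=L/\ZZ y\cong\ZZ$.

The complement of $\{0,y,\dots,cy\}$ is an ideal of $M$. Let $W$ be the corresponding quotient of $V'$. The dilation sends all weights other than $0$ and $y$ into this ideal. So $V\to W$ factors as
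$$
V\to V_y\to V_{cy}\to W .
$$
Since $1,\dots,c$ are invertible in $k$, the Tate constructions for $\TT$ and for all $C_p$ vanish on the last three terms. On these terms, therefore, $\TC=\Sigma(-)_{h\TT}$ and $\pi_1\TC=\pi_0$.

The map $\pi_0V_y\to\pi_0V_{cy}$ is multiplication by $c$ on $k$, so it is non-zero. The group $\pi_0W$ is obtained by tensoring with $S_c$ a $\ZZ[M]$-module filtered by $c$ copies of $\ZZ$, of which the weight $cy$ copy is a submodule. As $\Tor_1^{\ZZ[M]}(S_c,\ZZ)=0$, the map $\pi_0V_{cy}\to\pi_0W$ is injective. By Step 1, $\pi_1\TC(V)\to\pi_1\TC(W)$ is non-zero.
\end{proof}

\begin{remark}\label{ver}
A general bound has to grow with the rank. Let $r\ge2$ and $M=\{a\in\ZZ_+^r\ |\ r\text{ divides }\sum a_i\}$. This Veronese monoid is Koszul, and $M/F$ is free for $F\ne0$. So Theorem \ref{main} applies to $\QQ[M]$ with any $c\ge2r-2$. We show that its conclusion fails for $c<r$.

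By Theorem \ref{formula}, $\F(\QQ[M])=(\QQ\otimes\Phi(M))^{h\TT}$. Let $m=(1,\dots,1)$, so that $T(M)_m$ is a torus of dimension $r$. Its fundamental class lies in the top non-zero homotopy group of $\QQ\otimes\Sp[T(M)_m]$, so it lifts to the homotopy fixed points. The boundary of a lift is an element $\xi\in\pi_{r-1}\F(\QQ[M])$. The image of $\theta_c(\xi)$ in $\pi_{r-1}(\QQ\otimes\Phi(M)_{cm})$ is $c^r$ times the boundary of the fundamental class of $T(M)_{cm}$. This is non-zero because $\dim B(M)_{cm}\le c<r$.
\end{remark}

\end{document}
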